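\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lr}[1]{\{\mkern-6mu\{#1\}\mkern-6mu\}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hot}{\widehat{\otimes}}

\title{Double Poisson dg algebras and pre-Calabi-Yau structures:\\ a short proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D.~Fern\'andez and E.~Herscovich that identifies the double Poisson brackets of degree $-d$ on a dg algebra with its nice, fully manageable $d$-pre-Calabi-Yau structures.
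After an extension of scalars the degrees of all variables can be chosen at will, and the sign relating the two structures then factors out of every axiom.
No finiteness hypothesis is needed, and we settle when the tensor square has to be completed.
The same argument gives the functoriality of the correspondence and its version for double $P_\infty$-algebras.
\end{abstract}

\section{Introduction}

A pre-Calabi-Yau structure on a graded vector space $A$, a notion due to M.~Kontsevich and Y.~Vlassopoulos (see \cite{KTV}), can be presented as a cyclic $A_\infty$-structure on $A\oplus A^{\#}[d-1]$ having $A$ as a subalgebra.
It is one of two standard noncommutative versions of a Poisson structure.
The other is the double Poisson bracket of M.~Van den Bergh \cite{VdB}, a map $A\otimes A\to A\otimes A$ subject to antisymmetry, a Leibniz rule and a Jacobi identity.

For an ungraded algebra, N.~Iyudu and M.~Kontsevich found that a double Poisson bracket is the ternary product $m_3$ of a particular kind of pre-Calabi-Yau structure (see \cite{IKV}, and \cite{Ye,IK} for accounts based on the necklace bracket).
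D.~Fern\'andez and E.~Herscovich extended this to differential graded (dg) algebras and arbitrary $d$ in \cite{FH}, Thm.~5.2.
Their proof follows signs that depend on up to six degrees, and it leaves to the reader the check that the remaining Stasheff identities impose nothing further; a rotation lemma suited to that check appears in \cite{FH2}, Subsection~4.2.
Later, J.~Leray and B.~Vallette \cite{LV} proved the much broader equivalence between curved pre-Calabi-Yau algebras and curved homotopy double Poisson gebras.
That route passes through the Koszul dual of a properad, a comparison of signs, and the translation between necklace brackets and cyclic $A_\infty$-structures (for which see also \cite{KTV,Bou}).

The purpose of this article is to prove the theorem of Fern\'andez and Herscovich directly, with their conventions and their formula (see Theorem~\ref{thm:main}).
The formula relates $m_3$ to the bracket by a sign that depends on the degrees of the arguments.
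We check once that this is a Koszul sign.
It then survives extension of scalars to a free graded commutative algebra, over which an identity may be tested on arguments of any degrees we like.
\emph{We choose the degrees so that all the terms of an axiom have the same degree pattern.}
The sign becomes a common factor and never has to be computed again.
A second tool writes each Stasheff identity as a sum over the ways of cutting a cyclic word in two.
It shows which words matter, and the three cuts of a hexagon into halves are the three terms of the double Jacobi identity.

Neither tool is new.
The first is the graded form of the ``even rules'' principle of \cite{DM}, Section~1.7.
The second is the master equation of Kontsevich's noncommutative symplectic geometry \cite{Kon} (see \cite{Kaj}, Section~4.5), written on elements.
The matching of the axioms with the Stasheff identities, and the three-term identity that gives the Leibniz rule, come from \cite{IKV,FH}.
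Our contribution is the way these are combined to dispense with the computations.

One point in the statement needs attention.
It is taken for granted in \cite{FH} that the formula for the bracket defines an element of $A\otimes A$.
We prove this when $A$ is bounded above or below, whatever the dimensions of its components.
Otherwise it can fail (see Remark~\ref{rem:example}), and the bracket takes values in a completion of $A\otimes A$.
Theorem~\ref{thm:main} covers both situations.

Section~\ref{sec:conv} contains two lemmas of linear algebra, Section~\ref{sec:dp} recalls double Poisson brackets, and Section~\ref{sec:cyc} treats cyclic $A_\infty$-algebras.
The theorem is proved in Section~\ref{sec:main}.
The other two main results of \cite{FH}, on morphisms and on double $P_\infty$-algebras, are recovered in Subsection~\ref{sub:mor} and Section~\ref{sec:pinf}.

\section{Notations and conventions}
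\label{sec:conv}

\subsection{Generalities}

We work over an arbitrary field $\kk$.
Gradings are cohomological, elements and maps are homogeneous, and algebras need not have a unit.
We write $V^{\#}$ for the graded dual of $V$, and $V[d]^n=V^{n+d}$.
A map $\phi$ of dg vector spaces is a \emph{cocycle} if $\delta\phi=\partial\circ\phi-(-1)^{|\phi|}\phi\circ\partial$ vanishes.
Tensor products of maps and permutations of tensor factors follow the Koszul rule, with $\sigma^{-1}(v_1\otimes\dots\otimes v_p)=\pm v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(p)}$.
The flip is $\tau$, and $C_p\subseteq\mathbb{S}_p$ is the group of cyclic permutations.
For $f_i\in V^{\#}$ we have
\begin{equation}
\label{eq:contr}
f_1\otimes\dots\otimes f_p=f_1\circ(\id\otimes f_2\otimes\dots\otimes f_p),
\qquad
(f_1\otimes\dots\otimes f_p)\circ\sigma=\sigma^{-1}(f_1\otimes\dots\otimes f_p).
\end{equation}

\subsection{Extension of scalars}

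Let $\Lambda$ be the free graded commutative algebra with countably many generators in each degree $n\in\ZZ$, and let $V_\Lambda=\Lambda\otimes V$, with the total grading.
We extend a map $\phi:V_1\otimes\dots\otimes V_n\to W$ by
\[
\phi(\lambda_1v_1,\dots,\lambda_nv_n)=(-1)^{\sum_i|\lambda_i|(|\phi|+|v_1|+\dots+|v_{i-1}|)}\,\lambda_1\cdots\lambda_n\,\phi(v_1,\dots,v_n).
\]
The sign is that of moving the $\lambda_i$ to the left.
As $\Lambda$ is graded commutative, the result does not depend on the order of the moves.
Hence extension commutes with substituting one map into another and with permuting arguments, both operations being evaluated by the Koszul rule for total degrees.

Call a formula \emph{Koszul} if it is the evaluation of an identity between multilinear maps built by these two operations.
In practice this means that the sign of each term is, up to a constant, the one dictated by the order of its symbols, suspension maps included.
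By the previous paragraph, \emph{Koszul formulas remain true over $\Lambda$}.
This applies to \eqref{eq:contr}, with the $f_i$ regarded as variables, and to all the defining formulas in Sections~\ref{sec:dp} and~\ref{sec:cyc}.
There is a strong converse.

\begin{lemma}
\label{lem:test}
Fix any integers $e_1,\dots,e_n$.
A map $\phi:V_1\otimes\dots\otimes V_n\to W$ is zero if and only if $\phi(x_1,\dots,x_n)=0$ for all $x_i\in(V_i)_\Lambda$ of degree $e_i$.
\end{lemma}
\begin{proof}
Given $v_i\in V_i$, pick distinct generators $\lambda_i$ of degrees $e_i-|v_i|$.
Then $\lambda_1\cdots\lambda_n\neq0$, so the vanishing of $\phi(\lambda_1v_1,\dots,\lambda_nv_n)$ forces that of $\phi(v_1,\dots,v_n)$.
\end{proof}

\subsection{Tensors and multilinear forms}

Let $V^{\hot p}$ be the graded space whose component of degree $n$ is $\prod_{n_1+\dots+n_p=n}V^{n_1}\otimes\dots\otimes V^{n_p}$.
It contains $V^{\otimes p}$, and equals it if $V$ is bounded above or below.
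The contractions in \eqref{eq:contr} involve only one factor of this product, so they are defined on $V^{\hot p}$, and they separate its elements.
Permutations, and maps applied to a single tensor factor, act on $V^{\hot p}$ componentwise.

The next lemma, in which $V^*$ is the dual of an ungraded space, is needed only for algebras with infinite dimensional components.

\begin{lemma}
\label{lem:tensor}
Let $\Phi:V_1^*\times\dots\times V_p^*\to\kk$ be multilinear.
Suppose that, for each $i$, fixing all the arguments except the $i$-th gives the evaluation at a vector of $V_i$.
Then $\Phi$ is the evaluation at a unique element of $V_1\otimes\dots\otimes V_p$.
\end{lemma}
\begin{proof}
Uniqueness is clear, and so is the case $p=1$.
We may replace each $V_i$ by the span of the vectors in the hypothesis, since $\Phi$ depends only on the restrictions of its arguments to these spans.
Reorder so that $V_p$ has the largest dimension.
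By induction, $f\mapsto\Phi(-,\dots,-,f)$ is a map $V_p^*\to V_1\otimes\dots\otimes V_{p-1}$, and it is now injective.
If $\dim V_p$ were infinite we would get $\dim V_p^*\leq\dim V_p$, whereas the dual of an infinite dimensional space has strictly larger dimension (Erd\H{o}s--Kaplansky, see \cite{Jac}, Ch.~IX, \S5).
So all the $V_i$ are finite dimensional, and then the claim is immediate.
\end{proof}

\section{Double Poisson brackets}
\label{sec:dp}

Let $A$ be a dg algebra, $d\in\ZZ$, and $s:A\to A[d]$ the suspension, a cocycle of degree $-d$.
Tensor powers of $A$ carry the outer bimodule structure, $a(u\otimes\dots\otimes v)b=au\otimes\dots\otimes vb$.
For a map $\beta:A[d]^{\otimes2}\to A^{\hot2}$ of degree $d$ we write, both over $\kk$ and over $\Lambda$,
\[
\lr{a,b}=\beta(sa,sb),\qquad
\lr{a,T}_L=(\beta\otimes\id)\big(sa,(s\otimes\id)T\big),\qquad
\beta_L(sa,sb,sc)=\lr{a,\lr{b,c}}_L .
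\]
Thus $\lr{a,u\otimes v}_L=\lr{a,u}\otimes v$.
For $f,g,h\in A^{\#}$, moving $h$ across $\beta$, $sa$ and $s$ gives the Koszul formula
\begin{equation}
\label{eq:L}
(f\otimes g\otimes h)\lr{a,T}_L=(-1)^{|h|(|a|-d)}(f\otimes g)\lr{a,(\id\otimes h)T}.
\end{equation}

\begin{definition}
\label{def:dp}
A \emph{completed double Poisson bracket of degree $-d$} is a cocycle $\beta$ as above such that
\begin{enumerate}
\item[\textup{(i)}] $\beta=-\tau\circ\beta\circ\tau$;
\item[\textup{(ii)}] $\lr{c,ab}=\lr{c,a}b+(-1)^{(|c|-d)|a|}a\lr{c,b}$ for all $a,b,c\in A$;
\item[\textup{(iii)}] $\sum_{\sigma\in C_3}\sigma\circ\beta_L\circ\sigma^{-1}=0$.
\end{enumerate}
It is a \emph{double Poisson bracket} if it takes values in $A\otimes A$.
\end{definition}

The latter notion is that of \cite{FH}, Def.~3.1.

\section{Cyclic $A_\infty$-algebras and pre-Calabi-Yau structures}
\label{sec:cyc}

\subsection{The Stasheff identities as sums over cuts}

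Let $B$ be a graded vector space with maps $m_n:B^{\otimes n}\to B$ of degree $2-n$, for $n\geq1$.
They form an \emph{$A_\infty$-structure} if all the maps
\[
\SI(n)=\sum_{r+i+q=n}(-1)^{r+iq}\,m_{r+1+q}\circ(\id^{\otimes r}\otimes m_i\otimes\id^{\otimes q})
\]
vanish.
Let $\gamma=\gamma\circ\tau$ be a bilinear form on $B$ with zero kernel.
Put $\omega_n=\gamma\circ(m_n\otimes\id)$ and $S_n=\gamma\circ(\SI(n)\otimes\id)$, so that $\SI(n)=0$ if and only if $S_n=0$.
The map $m_n$ is \emph{cyclic} if
\begin{equation}
\label{eq:cyc}
\omega_n(x_1,\dots,x_n,x_0)=(-1)^{n+|x_0|(|x_1|+\dots+|x_n|)}\,\omega_n(x_0,\dots,x_n).
\end{equation}
We often omit the subscripts of $m$ and $\omega$.

Place $0,\dots,n$ around a circle.
A \emph{cut} is an unordered partition $\{I,J\}$ of these points into two nonempty arcs.
We write $x_I$ for the letters indexed by $I$, read in cyclic order.

\begin{lemma}
\label{lem:cut}
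If all the $m_n$ are cyclic and $x_0,\dots,x_n\in B_\Lambda$ have degree $1$, then
\begin{equation}
\label{eq:cut}
S_n(x_0,\dots,x_n)=-\sum_{\{I,J\}}(-1)^{(|I|+1)(|J|+1)}\,\gamma\big(m(x_I),m(x_J)\big).
\end{equation}
In particular, the left side is invariant under rotation of its arguments.
\end{lemma}
\begin{proof}
The elements $m(x_I)$ and $m(x_J)$ have degree $2$, so each summand is symmetric in $I$ and $J$.
Every cut has exactly one arc $I=\{r,\dots,r+i-1\}$ avoiding $n$, so the cuts index the terms of $\SI(n)$.
With $y=m(x_I)$ and $j=|J|=r+1+q$, the corresponding term of $S_n$ is
\[
(-1)^{r+iq+ir}\,\omega_j(x_0,\dots,x_{r-1},y,x_{r+i},\dots,x_n).
\]
By \eqref{eq:cyc}, moving an $x$ from the first place to the last costs $(-1)^{j+(j-1)}=-1$, and moving $y$ costs $(-1)^j$.
The term is therefore $(-1)^{i(j-1)+j}\omega_j(x_J,y)$, as claimed.
\end{proof}

\subsection{Good and nice pre-Calabi-Yau structures}

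From now on $A$ is a dg algebra, $M=A^{\#}[d-1]$ and $B=A\oplus M$.
Let $t:A^{\#}\to M$ be the suspension, a cocycle of degree $1-d$.
The form $\gamma$ is the graded symmetric form that vanishes on $A\otimes A$ and on $M\otimes M$ and satisfies $\gamma(tf,a)=f(a)$.
The rules
\[
(fa)(c)=f(ac),\quad (af)(c)=(-1)^{|a|(|f|+|c|)}f(ca),\quad (tf)a=t(fa),\quad a(tf)=(-1)^{(d-1)|a|}t(af),
\]
together with $M\cdot M=0$, make $B$ a dg algebra.
Its differential is cyclic, which is another way of saying that $\gamma$ is a cocycle.
Its product is cyclic by Lemma~\ref{lem:test}, since for $a,b$ of degree $0$ the elements $\gamma(ab,tf)$, $\gamma(b(tf),a)$ and $\gamma((tf)a,b)$ all equal $f(ab)$.

We use the terminology of \cite{FH}.
For odd $n$, a map $m_n:B^{\otimes n}\to B$ is \emph{good} if it vanishes on words whose letters do not alternate between $A$ and $M$, and sends an alternating word to the summand containing its first letter.

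\begin{definition}
A \emph{$d$-pre-Calabi-Yau structure} on $A$ is an $A_\infty$-structure on $B$ such that every $m_n$ is cyclic and maps $A^{\otimes n}$ to $A$.
It is
\begin{enumerate}
\item[\textup{(i)}] \emph{good} if $m_n$ is good for odd $n$ and zero for even $n\geq4$;
\item[\textup{(ii)}] \emph{nice} if it is good and $m_n=0$ for all $n\geq4$;
\item[\textup{(iii)}] \emph{manageable} if $m_2$ is the product of $B$, and \emph{fully manageable} if in addition $m_1$ is the differential of $B$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:red}
Let $p\geq1$.
\begin{enumerate}
\item[\textup{(a)}] A map $m^\circ:(A\otimes M)^{\otimes(p-1)}\otimes A\to A$ of degree $3-2p$ extends to a good cyclic map $m_{2p-1}$ if and only if the form $\omega^\circ=\gamma\circ(m^\circ\otimes\id)$ on $(A\otimes M)^{\otimes p}$ is invariant under cyclic permutations of the $p$ factors $A\otimes M$.
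The extension is unique.
\item[\textup{(b)}] Suppose that $m_2$ is the product of $B$, that the other $m_n$ of even arity vanish, and that those of odd arity are good and cyclic.
Then $S_{2p}$ is zero if it vanishes on $A\otimes(A\otimes M)^{\otimes p}$, and $S_{2p-1}$ is zero if it vanishes on $(A\otimes M)^{\otimes p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Condition \eqref{eq:cyc} prescribes $\omega$ on $(M\otimes A)^{\otimes p}$ as a rotation of $\omega^\circ$, and it is consistent exactly when two successive rotations preserve $\omega^\circ$.
Since $M$ is the whole shifted dual of $A$, the prescribed form comes from a unique map $(M\otimes A)^{\otimes(p-1)}\otimes M\to M$.

(b) By Lemma~\ref{lem:test} we may use \eqref{eq:cut}, with each letter in $A_\Lambda$ or $M_\Lambda$.
The cuts with $|I|=|J|=2$ add up to the associator of $m_2$, which is zero.
Any other cut that contributes has an alternating arc $I$ of odd length, and $m(x_I)$, $m(x_J)$ lie in different summands.
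If $|J|$ is odd, the whole cyclic word is therefore alternating.
If $|J|=2$, then either $I$ has type $A\cdots A$ and $J$ has type $AM$ or $MA$, or $I$ has type $M\cdots M$ and $J$ has type $AA$.
In each case the word is a rotation of $A(AM)^p$.
We conclude by the rotation invariance of \eqref{eq:cut}.
\end{proof}

\section{Nice pre-Calabi-Yau structures and double Poisson brackets}
\label{sec:main}

\subsection{The correspondence on objects}

\begin{theorem}
\label{thm:main}
Let $A$ be any dg algebra and $d\in\ZZ$.
The formula
\begin{equation}
\label{eq:FH}
(f\otimes g)\lr{a,b}=(-1)^{|b|(|a|+|g|+1)}\,\gamma\big(m_3(b,tg,a),tf\big),\qquad a,b\in A,\quad f,g\in A^{\#},
\end{equation}
defines a bijection
\[
\bigg\{\begin{matrix}\text{nice fully manageable}\\ \text{$d$-pre-Calabi-Yau structures on $A$}\end{matrix}\bigg\}
\longrightarrow
\bigg\{\begin{matrix}\text{completed double Poisson}\\ \text{brackets of degree $-d$ on $A$}\end{matrix}\bigg\}.
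\]
In particular, the double Poisson brackets of degree $-d$ correspond bijectively to the structures for which \eqref{eq:FH} defines a map into $A\otimes A$.
If $A$ is bounded above or below, these are all the structures.
\end{theorem}
\begin{proof}
\emph{Step 1: the formula is Koszul.}
Let $m^\circ:A\otimes M\otimes A\to A$ denote the restriction of $m_3$.
For $y\in A$ we have $\gamma(y,tf)=(-1)^{d|y|}f(y)$, because $f(y)=0$ unless $|f|=-|y|$.
Apply this to $y=m^\circ(b,tg,a)$, which has degree $|a|+|b|+|g|-d$, and cancel $f$.
Then \eqref{eq:FH} becomes
\[
(-1)^{d(|g|+|a|)}\,(\id\otimes g)\beta(sa,sb)=(-1)^d\,(-1)^{|b|(|g|+|a|)+|b|(d-1)}\,m^\circ(b,tg,a).
\]
This is the value at $g\otimes a\otimes b$ of the identity
\begin{equation}
\label{eq:maps}
\kappa\circ\big(\id\otimes(\beta\circ(s\otimes s))\big)=(-1)^d\,m^\circ\circ(\id\otimes t\otimes\id)\circ\pi,
\end{equation}
where $\kappa(g\otimes T)=(\id\otimes g)T$ and $\pi$ moves the last factor to the front.
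Hence over $\Lambda$ we have
\begin{equation}
\label{eq:dict}
m^\circ(b,tg,a)\doteq(\id\otimes g)\lr{a,b},\qquad
\omega^\circ(b,tg,a,tf)\doteq(f\otimes g)\lr{a,b},
\end{equation}
where $\doteq$ means equality up to a sign that depends only on $d$ and on the degrees of the arguments.
We will not need the values of these signs.
From here on, whenever we prescribe degrees we are working over $\Lambda$ and using Lemma~\ref{lem:test}.

\smallskip
\emph{Step 2: cyclicity is antisymmetry.}
Every $\beta$ determines a map $m^\circ$ by \eqref{eq:maps}, and is determined by it.
Take $a,b,tf,tg$ of degree $1$, so that $sa,sb$ have degree $1-d$ and $f,g$ have degree $d$.
Then
\[
(f\otimes g)(-\tau\circ\beta\circ\tau)(sa,sb)=-(-1)^{1-d}(-1)^{d}(g\otimes f)\lr{b,a}=(g\otimes f)\lr{b,a}.
\]
So axiom (i) says that $(f\otimes g)\lr{a,b}=(g\otimes f)\lr{b,a}$.
The sign in \eqref{eq:dict} is the same for both sides, so this means $\omega^\circ(b,tg,a,tf)=\omega^\circ(a,tf,b,tg)$.
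By Lemma~\ref{lem:red}(a), axiom (i) thus holds exactly when $m^\circ$ extends, uniquely, to a good cyclic $m_3$.

Every good cyclic $m_3$ arises in this way.
Indeed, fix $a,b\in A$ and $i+j=|a|+|b|-d$.
The right side of \eqref{eq:FH} is a bilinear form in $(f,g)\in(A^i)^*\times(A^j)^*$.
It equals $\pm f(m_3(b,tg,a))$ and, by cyclicity, also $\pm g(m_3(a,tf,b))$.
So Lemma~\ref{lem:tensor} provides the component of $\lr{a,b}$ in $A^i\otimes A^j$.

We have obtained a bijection between good cyclic maps $m_3$ and maps $\beta$ satisfying (i).
Fix such a pair, let $m_1$ and $m_2$ be the differential and the product of $B$, and put $m_n=0$ for $n\geq4$.
All these maps are cyclic and preserve $A$, and $\SI(n)=0$ for $n\notin\{3,4,5\}$.
It remains to match these three identities with the other three conditions on $\beta$.

\smallskip
\emph{Step 3: $\SI(3)$ is compatibility with the differential.}
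Since $m_2$ is associative, $\SI(3)=\delta m_3$.
The form $\gamma$ is a cocycle with zero kernel, and $\omega_3$ consists of $\omega^\circ$ and its rotation, so $\delta m_3=0$ if and only if $\delta m^\circ=0$.
As $\kappa$, $s$, $t$ and $\pi$ are cocycles, applying $\delta$ to \eqref{eq:maps} shows that $\delta m^\circ=0$ if and only if $\delta\beta=0$.

\smallskip
\emph{Step 4: $\SI(4)$ is the Leibniz rule.}
By Lemma~\ref{lem:red}(b) it suffices to consider the word $(a,b,tg,c,tf)$.
Take $a,b,c,f,g$ of degree $0$.
Since $m_3$ is good,
\[
\SI(4)(a,b,tg,c)=m_3(ab,tg,c)-m_3\big(a,t(bg),c\big)-a\,m_3(b,tg,c).
\]
Pairing with $tf$ gives three terms with the same degree pattern, so \eqref{eq:dict} yields
\begin{align*}
S_4(a,b,tg,c,tf)&=\omega(ab,tg,c,tf)-\omega\big(a,t(bg),c,tf\big)-\omega\big(b,tg,c,t(fa)\big)\\
&\doteq(f\otimes g)\lr{c,ab}-(f\otimes bg)\lr{c,a}-(fa\otimes g)\lr{c,b}\\
&=(f\otimes g)\big(\lr{c,ab}-\lr{c,a}b-a\lr{c,b}\big).
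\end{align*}
Hence $\SI(4)=0$ is equivalent to (ii).

\smallskip
\emph{Step 5: $\SI(5)$ is the Jacobi identity.}
By Lemma~\ref{lem:red}(b) it suffices to consider the word $(c,th,b,tg,a,tf)$.
Take its six letters of degree $1$.
Only the three cuts into halves contribute to \eqref{eq:cut}, and they are obtained from one another by permuting the pairs $(a,f)$, $(b,g)$, $(c,h)$ cyclically.
Put $u=m_3(c,th,b)$.
By \eqref{eq:cyc}, \eqref{eq:dict} and \eqref{eq:L},
\[
\gamma\big(m_3(tg,a,tf),u\big)=-\omega(u,tg,a,tf)\doteq(f\otimes g)\lr{a,(\id\otimes h)\lr{b,c}}\doteq(f\otimes g\otimes h)\beta_L(sa,sb,sc).
\]
The three pairs have the same degrees, so the resulting sign is the same for the three cuts.
Moreover, a $3$-cycle is even, so it acts without sign on three elements of equal degree.
Summing and using \eqref{eq:contr}, we get
\[
S_5(c,th,b,tg,a,tf)\doteq(f\otimes g\otimes h)\Big(\sum_{\sigma\in C_3}\sigma\circ\beta_L\circ\sigma^{-1}\Big)(sa,sb,sc).
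\]
Hence $\SI(5)=0$ is equivalent to (iii), which finishes the proof.
\end{proof}

\begin{remark}
\label{rem:example}
The completion cannot be dropped in general, even if the components of $A$ are finite dimensional.
Let $d=0$, and let $A$ have a basis $(e_i)_{i\in\ZZ}$ with $|e_i|=i$, zero product and zero differential.
Put $T=\sum_{i>0}e_i\otimes e_{-i}$ and $\lr{e_0,e_0}=T-\tau T$, and let all other brackets of basis vectors vanish.
Axioms (i) and (ii) are clear, and $\beta_L=0$.
The theorem gives a nice fully manageable structure for which \eqref{eq:FH} has no solution in $A\otimes A$.
\end{remark}

\subsection{The correspondence on morphisms}
\label{sub:mor}

Let $A$ and $A'$ be dg algebras with double Poisson brackets of degree $-d$, and let $B=A\oplus M$ and $B'=A'\oplus M'$ be the associated $A_\infty$-algebras.
Let $\phi:A\to A'$ be a \emph{morphism}, that is, a map of dg algebras with $(\phi\otimes\phi)\lr{a,b}=\lr{\phi a,\phi b}$.
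Define $\phi^*:M'\to M$ by $\phi^*(tf)=t(f\circ\phi)$, and put $B_\phi=A\oplus M'$.
A map of degree $0$ is \emph{strict} if it commutes with all the $m_n$.
The following is the content of \cite{FH}, Thms.~5.6 and~5.9.

\begin{corollary}
There is a unique $A_\infty$-structure on $B_\phi$ for which $\id\oplus\phi^*:B_\phi\to B$ and $\phi\oplus\id:B_\phi\to B'$ are strict.
It is nice, its $m_1$ and $m_2$ are those of the square-zero extension of $A$ by $M'$, and it is cyclic for the (possibly degenerate) pullback of $\gamma$, which is the same along both maps.
If $\psi:A'\to A''$ is a second morphism, then $\id\oplus\psi^*:B_{\psi\phi}\to B_\phi$ and $\phi\oplus\id:B_{\psi\phi}\to B_\psi$ are strict, preserve the forms, and induce the same map to $B'$.
\end{corollary}
\begin{proof}
The two pullbacks agree because $\gamma(\phi^*x,a)=\gamma(x,\phi a)$.
The two maps embed $B_\phi$ in $B\times B'$, so we need the image to be stable under the $m_n$; the stated properties are then inherited.
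For $n\leq2$ this holds because $\phi$ is a map of dg algebras.
For $n=3$ it amounts to
\[
\phi\,m_3(b,\phi^*x,a)=m_3(\phi b,x,\phi a),\qquad
m_3(\phi^*x,a,\phi^*y)=\phi^*m_3(x,\phi a,y),
\]
for $a,b\in A$ and $x,y\in M'$.
The first identity follows from \eqref{eq:maps}.
The second, paired with $b$, is a rotation of the first, paired with $y$.
Finally, the two maps out of $B_{\psi\phi}$ commute with $m_3$ by the second identity for $\psi$ and the first for $\phi$, respectively, and their other properties are clear from the definitions.
\end{proof}

\section{Good pre-Calabi-Yau structures and double $P_\infty$-algebras}
\label{sec:pinf}

In this section $d=0$ and $A$ is a graded algebra.
The next notion is due to T.~Schedler \cite{Sch}; the signs are those of \cite{FH}, Def.~6.1.

\begin{definition}
A \emph{completed double $P_\infty$-structure} on $A$ is a family of maps $\beta_p:A^{\otimes p}\to A^{\hot p}$ of degree $2-p$, for $p\geq1$, such that
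\begin{enumerate}
\item[\textup{(i)}] $\sigma\circ\beta_p\circ\sigma^{-1}=\sgn(\sigma)\beta_p$ for all $\sigma\in\mathbb{S}_p$;
\item[\textup{(ii)}] each $\beta_p(a_1,\dots,a_{p-1},-)$ is a graded derivation for the outer bimodule structure;
\item[\textup{(iii)}] with $\beta_{i,p}=(\beta_i\otimes\id^{\otimes(p-i)})\circ(\id^{\otimes(i-1)}\otimes\beta_{p-i+1})$, the following map vanishes:
\[
\operatorname{Jac}_p=\sum_{i=1}^p(-1)^{i(p+1)}\sum_{\sigma\in C_p}\sgn(\sigma)\,\sigma\circ\beta_{i,p}\circ\sigma^{-1}.
\]
\end{enumerate}
It is a \emph{double $P_\infty$-structure} if each $\beta_p$ takes values in $A^{\otimes p}$.
\end{definition}

A good pre-Calabi-Yau structure is \emph{special} if the restriction of each $\omega_{2p-1}$ to $(A\otimes M)^{\otimes p}$ is invariant under all permutations of the $p$ factors.
This is the ultracyclicity condition of \cite{FH}, which we read for pairs in $A\times M$, the only pairs to which it is applied there.
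Consider the Koszul formula
\begin{equation}
\label{eq:FHp}
(\id\otimes f_2\otimes\dots\otimes f_p)\beta_p(a_1,\dots,a_p)=(-1)^K\,m_{2p-1}(a_p,tf_p,\dots,a_2,tf_2,a_1),
\end{equation}
\[
K=\sum_j(j-1)|a_j|+\sum_{j>1}(p+j)|f_j|+\sum_{i<j}|a_i||a_j|+\sum_{1<i<j}|f_i||f_j|+\sum_{1<i\leq j}|f_i||a_j|.
\]
The first two sums come from moving $\beta_p$ and the maps $t$ to the left, and the others from reordering the variables.
Applying $f_1\in A^{\#}$ to \eqref{eq:FHp} gives formula (6.1) of \cite{FH}.
Indeed, $\gamma(y,tf_1)=f_1(y)$ over $\kk$, and both sides vanish unless $N=\sum_j(|a_j|+|f_j|)$ equals $p-2$.
Modulo $2$, the exponent in \cite{FH}, (6.2), differs from $K$ by $(N+|a_p|)(p+1+|a_p|)$, which is then even.
The following result is therefore \cite{FH}, Thm.~6.3, with the same provision for completions as before.

\begin{theorem}
Formula \eqref{eq:FHp} defines a bijection between the good manageable special $0$-pre-Calabi-Yau structures on $A$ and the completed double $P_\infty$-structures on $A$.
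\end{theorem}
\begin{proof}
As in Step~2, a good cyclic $m_{2p-1}$ determines $\beta_p$ by Lemma~\ref{lem:tensor}, since any $tf_j$ can be rotated to the last place.
Over $\Lambda$, take all the $f_j$ of degree $0$ and $a_1,\dots,a_{p-1}$ of degree $1$.
Then $K=2\binom{p-1}{2}+2(p-1)|a_p|$ is even, and both sides of \eqref{eq:FHp} have degree $|a_p|+1$, so
\begin{equation}
\label{eq:dictp}
\omega^\circ(a_p,tf_p,\dots,a_1,tf_1)=(-1)^{|a_p|+1}\,F\beta_p(a_1,\dots,a_p),\qquad F=f_1\otimes\dots\otimes f_p.
\end{equation}
If also $|a_p|=1$, a permutation $\sigma$ acts on the $a_j$ with the sign $\sgn(\sigma)$, and on the $f_j$ and the pairs $(a_j,tf_j)$ without sign.
Hence (i) says that \eqref{eq:dictp} is symmetric in these pairs.
By Lemma~\ref{lem:red}(a), the maps $\beta_p$ satisfying (i) correspond bijectively to the good cyclic maps $m_{2p-1}$ having this symmetry.
We now examine the two words of Lemma~\ref{lem:red}(b).

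For $a,b$ of degree $0$ only three terms of $\SI(2p)$ survive, as in Step~4, and \eqref{eq:dictp} gives
\begin{align*}
S_{2p}(a,b,tf_p,\dots,tf_1)
&=\omega(ab,tf_p,\dots,tf_1)-\omega\big(a,t(bf_p),\dots\big)-\omega\big(b,\dots,t(f_1a)\big)\\
&=-F\big(D(ab)-D(a)b-aD(b)\big),
\end{align*}
where $D=\beta_p(a_1,\dots,a_{p-1},-)$.
So $\SI(2p)=0$ is equivalent to (ii).

Next take the word $(a_p,tf_p,\dots,a_1,tf_1)$ with all letters of degree $1$.
As $m_2$ is associative, only the cuts into two odd arcs matter in \eqref{eq:cut}.
Each has exactly one arc $I$ with both ends in $A$.
After a unique cyclic permutation of the pairs $(a_j,f_j)$, this arc is $(a_p,tf_p,\dots,a_i)$ for some $1\leq i\leq p$.
By \eqref{eq:FHp}, $u=m(x_I)$ equals $(\id\otimes f_{i+1}\otimes\dots\otimes f_p)\beta_{p-i+1}(a_i,\dots,a_p)$, and it has degree $2$.
Therefore
\begin{align*}
\gamma\big(m(x_J),u\big)&=-\omega(u,tf_i,\dots,a_1,tf_1)=(f_1\otimes\dots\otimes f_i)\beta_i(a_1,\dots,a_{i-1},u)\\
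&=(-1)^{(i-1)(p-i+1)}\,F\beta_{i,p}(a_1,\dots,a_p),
\end{align*}
the last sign coming from moving $\beta_{p-i+1}$ across $a_1,\dots,a_{i-1}$.
Since $(i-1)(p-i+1)\equiv i(p+1)+p+1$ modulo $2$, summing over the cuts gives
\[
S_{2p-1}(a_p,tf_p,\dots,a_1,tf_1)=(-1)^p\,F\operatorname{Jac}_p(a_1,\dots,a_p).
\]
So $\SI(2p-1)=0$ is equivalent to (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} M.~Boucrot, \emph{Morphisms of pre-Calabi-Yau categories and morphisms of cyclic $A_\infty$-categories}, arXiv:2304.13661.

\bibitem{DM} P.~Deligne and J.~W.~Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in Quantum fields and strings: a course for mathematicians, Vol.~1, Amer. Math. Soc., 1999, 41--97.

\bibitem{FH} D.~Fern\'andez and E.~Herscovich, \emph{Cyclic $A_\infty$-algebras and double Poisson algebras}, J. Noncommut. Geom. \textbf{15} (2021), 241--278. Statements and numbering are quoted from arXiv:1902.00787.

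\bibitem{FH2} D.~Fern\'andez and E.~Herscovich, \emph{Double quasi-Poisson algebras are pre-Calabi-Yau}, arXiv:2002.10495.

\bibitem{IK} N.~Iyudu and M.~Kontsevich, \emph{Pre-Calabi-Yau algebras and noncommutative calculus on higher cyclic Hochschild cohomology}, arXiv:2011.11888.

\bibitem{IKV} N.~Iyudu, M.~Kontsevich and Y.~Vlassopoulos, \emph{Pre-Calabi-Yau algebras as noncommutative Poisson structures}, J. Algebra \textbf{567} (2021), 63--90. See also arXiv:1906.07134.

\bibitem{Jac} N.~Jacobson, \emph{Lectures in abstract algebra, II: Linear algebra}, Van Nostrand, 1953.

\bibitem{Kaj} H.~Kajiura, \emph{Noncommutative homotopy algebras associated with open strings}, arXiv:math/0306332.

\bibitem{Kon} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, in The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{KTV} M.~Kontsevich, A.~Takeda and Y.~Vlassopoulos, \emph{Pre-Calabi-Yau algebras and topological quantum field theories}, arXiv:2112.14667.

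\bibitem{LV} J.~Leray and B.~Vallette, \emph{Pre-Calabi--Yau algebras and homotopy double Poisson gebras}, arXiv:2203.05062.

\bibitem{Sch} T.~Schedler, \emph{Poisson algebras and Yang-Baxter equations}, in Advances in quantum computation, Contemp. Math. \textbf{482}, Amer. Math. Soc., 2009, 91--106.

\bibitem{VdB} M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5711--5769.

\bibitem{Ye} W.-K.~Yeung, \emph{Pre-Calabi-Yau structures and moduli of representations}, arXiv:1802.05398.

\end{thebibliography}
\end{document}
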